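\documentclass[11pt,envcountsame]{llncs}
\usepackage{amsmath,amssymb,fullpage}

\newcommand{\C}{\mathcal{C}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\en}{\operatorname{in}}
\newcommand{\ex}{\operatorname{out}}
\newcommand{\Pre}{\operatorname{Pre}}
\newcommand{\Post}{\operatorname{Post}}

\title{All Classified Stable Matchings in Near-Linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
In {\sc laminar classified stable matching}, institutes set upper and lower
bounds on nested or disjoint classes of applicants. Huang found one stable
matching in $O(m^2)$ time, where $m$ is the number of acceptable pairs. He asked
for a linear program that allows lower bounds, and for fast combinatorial
optimization through rotations. Later work answered these questions up to
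polynomial factors. We give answers of essentially linear size.

In the first part, we build in $O(m\log m)$ time a digraph whose closed sets
describe \emph{all} stable matchings, even if both sides have classes and lower
bounds. The rotation poset itself can have $\Omega(m^2)$ covering pairs. We avoid
writing it down by proving that, for any two matroids, it is determined by at
most $2m$ fundamental circuits, which laminarity lets us compress.

In the second part, we obtain an exact linear program of size $O(m\log m)$ and a
minimum-cost stable matching in $m^{1+o(1)}$ time. We also solve the
non-bipartite problem, and super-stability with ties, in $O(m\log m)$ time.
\end{abstract}

\section{Introduction}

Suppose that a clearing house has collected preference lists from applicants and
institutes. Many matchings may be stable, and it has to choose one. It may want
the smallest total rank, or it may have promised somebody a position, or it may
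just want to know which pairs can occur at all.

In stable marriage~\cite{GS}, one object answers all these questions: the
\emph{rotation poset}, whose closed sets are the stable matchings~\cite{IL}. A
digraph generating it can be built in linear time~\cite{Gus,GI}, and an optimal
stable matching is then given by a minimum cut~\cite{ILG}.

An institute, however, also cares about the composition of the group it hires.
Huang~\cite{Huang} let it divide its applicants into classes and bound the number
of hires in each class from above and below. He showed that crossing classes lead
to NP-hardness, while laminar classes allow an $O(m^2)$ time algorithm. In the
absence of lower bounds, he also gave a linear program with exponentially many
constraints. We ask whether the laminar problem can be handled as efficiently as
stable marriage.

We use a two-sided version of the model, as in Fleiner and Kamiyama~\cite{FK}. A
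set $E$ of $m$ acceptable pairs is given. Side $1$ stands for the applicants and
side $2$ for the institutes. Each side $j$ has a linear order $\succ_j$ on $E$
and a laminar family $\C_j$ of non-empty subsets of $E$, called \emph{classes}.
Each class $C$ has integer bounds $0\le q^-(C)\le q^+(C)$. The orders are given
as lists and the families as forests, so the input has size $O(m)$.

\begin{definition}\label{def:stable}
A set $\mu\subseteq E$ is \emph{$j$-feasible} if
$q^-(C)\le|\mu\cap C|\le q^+(C)$ for all $C\in\C_j$. It is a \emph{matching} if
it is feasible for both sides. Side $j$ \emph{wants} a pair $g\notin\mu$ if
$\mu+g$ is $j$-feasible, or if $\mu+g-e$ is $j$-feasible for some $e\in\mu$ with
$g\succ_j e$. A matching is \emph{stable} if no pair is wanted by both sides.
\end{definition}

We call this problem \textbf{LCSM}. To get Huang's model, make the pairs of each
participant a class, make an institute's own classes its subclasses, and let
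$\succ_j$ be the concatenation of the lists of side $j$. His blocking groups then
give the same stable matchings (Remark~\ref{rem:groups}). The model also covers
many-to-many markets and nested common quotas with consistent
rankings~\cite{BFIM}.

\subsubsection*{Our Results}

A set of vertices in a digraph is \emph{closed} if no arc leaves it. Our main
result is the following.

\begin{theorem}\label{thm:main}
There is a deterministic $O(m\log m)$ time algorithm that either reports
correctly that an \textbf{LCSM} instance has no stable matching, or outputs
\begin{itemize}
\item a digraph $\GG$ with $O(m\log m)$ vertices and arcs, and two special
vertices $\bot$ and $\top$;
\item the set $E^*$ of pairs that occur in stable matchings, and two vertices
$\en(g)$ and $\ex(g)$ for each $g\in E^*$.
\end{itemize}
The stable matchings are exactly the sets
$\{g\in E^*:\en(g)\in W,\ \ex(g)\notin W\}$, where $W$ ranges over the closed
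sets of $\GG$ that contain $\bot$ and not $\top$.
\end{theorem}

Section~\ref{sec:poly} derives the following consequences. All of them allow
lower bounds.
\begin{itemize}
\item The stable matching polytope is the projection of a totally unimodular
system of size $O(m\log m)$.
\item A minimum-cost stable matching is found by one minimum cut in a network of
size $O(m\log m)$. For polynomially bounded costs this takes $m^{1+o(1)}$ time.
\item With ties, the super-stable matchings have a description of the same kind,
computable in the same time.
\item The non-bipartite problem can be solved in $O(m\log m)$ time.
\end{itemize}

Optimization over stable matchings in \textbf{LCSM} was already known to be
polynomial, and we do not move that boundary. What we show is that classes and
lower bounds cost only a logarithmic factor over stable marriage.

The classical method cannot give this bound. Even in Huang's model without lower
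bounds, the rotation poset can have $\Omega(m^2)$ covering pairs
(Appendix~\ref{app}). Any algorithm that lists precedences between rotations
therefore needs quadratic time.

Our way around this is a structure theorem for arbitrary matroids
(Theorem~\ref{thm:structure}). The rotations divide each side into \emph{seats}.
Fix a pair $g$, and take from each seat its worst occupant that is better than
$g$. The resulting set need not lie in any stable matching, but it is
independent, and the circuit it forms with $g$ lists exactly the rotations that
matter for $g$. The set changes by at most one exchange when $g$ moves down one
position. For laminar classes, a single sweep can therefore record all these
circuits in a shared data structure.

\subsection{Related Work}

Fleiner~\cite{Fl03} introduced matroid kernels and proved that they exist and form
a lattice. Fleiner and Kamiyama~\cite{FK} reduced \textbf{LCSM} to matroid kernels
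and answered Huang's polyhedral question with a system that has exponentially
many inequalities in general. Yokoi~\cite{Yokoi} extended the approach to
generalized polymatroids. Our pre-processing is a form of their reduction.

The closest work is on rotations for choice functions. Faenza and
Zhang~\cite{FZ} obtained the rotation poset and a polynomial-size formulation for
substitutable, quota-filling choice functions. Karzanov~\cite{Kar} treated
substitutable, cardinal monotone choice functions on one side and linear orders
on the other, and constructed the poset in $O(m^2)$ time. Both build the poset
explicitly.

Section~\ref{sec:correct} is the matroid form of the rotation arguments in these
papers and in~\cite{IL,Gus}. We give full proofs because we need to know which
pair replaces which. The new parts are the description by circuits in
Section~\ref{sec:structure} and its compression in Section~\ref{sec:impl}. The
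latter uses top trees~\cite{AHLT} and path copying~\cite{DSST}. Top trees were
applied to laminar matroids by Henzinger, Liu, Vondr\'ak and Zheng~\cite{HLVZ}.

Polynomial algorithms without lower bounds are known for super-stable matchings
under matroids~\cite{Kam} and for roommates with choice functions~\cite{Fl10}.
Nearby variants are hard. With overlapping classes, existence of a stable
matching is $\Sigma_2^P$-complete~\cite{CGH}. For general unimodular constraints
with separate rankings, finding one is PPAD-complete~\cite{Cs}.

\section{An Algorithm for Finding All Rotations}\label{sec:alg}

We begin by turning the bounds of each side $j$ into a matroid. Working upwards,
raise each $q^-(C)$ to at least the sum of the lower bounds of the child classes
of $C$. This does not change the feasible sets. If now
$q^-(C)>\min\{q^+(C),|C|\}$ for some $C$, there is no matching and we stop.

Otherwise, add \emph{dummy} elements, ranked below all pairs. A class $C$
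receives $q^-(C)-\sum_{C'}q^-(C')$ dummies, where $C'$ runs over its child
classes. These dummies belong to $C$ and to the ancestors of $C$. We also add
$m-\sum_{C}q^-(C)$ \emph{free} dummies, which belong to no class. Here $C$ runs
over the maximal classes. Let $\Delta_j$ be the set of all $m$ dummies. A
\emph{base} is an $m$-element subset of $E\cup\Delta_j$ that respects all bounds
of $\C_j$. In particular, $\Delta_j$ is a base.

Let $T_j$ be the tree formed by a root, the classes, and the elements of
$E\cup\Delta_j$ as leaves. The edge above a class carries the bounds of that
class, and the edge above a leaf carries the bounds $0$ and $1$. Given a base
$B$, the \emph{load} of an edge is the number of leaves of $B$ below it. A path
is \emph{open} if each edge it ascends has load below the upper bound, and each
edge it descends has load above the lower bound. For $f\notin B$ and $e\in B$,
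\begin{equation}\label{eq:open}
B-e+f\text{ is a base}\iff\text{the path from $f$ to $e$ is open.}
\end{equation}
If $B'$ is another base, the difference of the loads is a flow from
$B'\setminus B$ to $B\setminus B'$. It decomposes into paths, all of which are
open for $B$. So the bases satisfy the exchange axiom. Let $M_j$ be the
restriction of this matroid to $E$.

A \emph{prefix} of $\succ_j$ is a set consisting of the first few pairs in that
order. Let $P_j(g)$ be the prefix of pairs better than $g$. For independent $K$
and any $X\subseteq E$, define the \emph{dominated} pairs and the \emph{greedy
basis} by
\[
D_j(K)=\{g\in E: g\in\spn_j(K\cap P_j(g))\},\qquad
G_j(X)=\{g\in X: g\notin\spn_j(X\cap P_j(g))\}.
\]
Note that $D_j(K)$ is disjoint from $K$. We use three standard facts.
\begin{enumerate}
\item[(G1)] If $g\in G_j(X)$ and $g\in Y\subseteq X$, then $g\in G_j(Y)$.
\item[(G2)] $G_j(X)$ is a basis of $X$. A set $K\subseteq X$ equals $G_j(X)$ if
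and only if $K$ is independent and $X\subseteq K\cup D_j(K)$. In particular,
$G_j(Y)=G_j(X)$ whenever $G_j(X)\subseteq Y\subseteq X$.
\item[(G3)] If $K$ and $L$ are independent and $K\subseteq L\cup D_j(L)$, then
$\spn_j(K\cap P)\subseteq\spn_j(L\cap P)$ for every prefix $P$. Hence
$D_j(K)\subseteq D_j(L)$.
\end{enumerate}

A \emph{kernel} is a set $K$ that is independent in both matroids and satisfies
$E=K\cup D_1(K)\cup D_2(K)$. For kernels, write $K\le L$ if
$K\subseteq L\cup D_2(L)$. By (G3) this is a partial order. If $K\le L$, then $L$
avoids $D_2(K)$, so $L\subseteq K\cup D_1(K)$. The converse holds by symmetry.
Thus comparable kernels have the same span in both matroids, and the same size.

\begin{lemma}[cf.~\cite{FK}]\label{lem:FK}
A matching is stable if and only if it is a kernel. Whether an independent set of
$M_j$ is $j$-feasible depends only on its span.
\end{lemma}

\begin{proof}
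A $j$-feasible set $\mu$ becomes a base $\hat\mu$ after adding $m-|\mu|$ free
dummies. There are enough of them, because $\mu$ meets the lower bounds of the
maximal classes. Take $g\in E\setminus\mu$ and its fundamental circuit with
respect to $\hat\mu$. The set $\mu+g$ is $j$-feasible exactly when this circuit
contains a dummy. The set $\mu+g-e$ is $j$-feasible exactly when it contains $e$.
So side $j$ wants $g$ if and only if the circuit has an element worse than $g$,
that is, if and only if $g\notin D_j(\mu)$. This proves the first claim.

For the second, an independent set is $j$-feasible exactly when free dummies
extend it to a base. This holds exactly when the set and the free dummies
together span everything.\qed
\end{proof}

\begin{remark}\label{rem:groups}
In Huang's model, a pair wanted by both sides gives a blocking group. Conversely,
suppose that a group blocks a kernel $\mu$. Giving the group to its institute
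produces a $2$-feasible set $\mu'$ that avoids $D_1(\mu)$ and has more pairs than
$\mu$ in some prefix of $\succ_2$. But $\mu'\subseteq\mu\cup D_2(\mu)$, which
contradicts (G3).
\end{remark}

The rest of this section holds for any two ordered matroids. First we recall
Fleiner's version of deferred acceptance. Start with $H=R=\emptyset$. While there
is a pair $f\in G_1(E\setminus R)\setminus H$, replace $H$ by $G_2(H+f)$ and put
the discarded pair, if any, into $R$.

\begin{lemma}[Fleiner~\cite{Fl03}]\label{lem:DA}
After at most $m$ steps this procedure stops, and $H$ is the least kernel.
\end{lemma}

\begin{proof}
Once a pair has been offered, it stays in $H\cup R$. By (G1) and (G3), we always
have $H\subseteq G_1(E\setminus R)$ and $R\subseteq D_2(H)$. So the final $H$ is
a kernel.

Let $L$ be any kernel. We show by induction that $R\subseteq D_2(L)$. If this
holds, then $L\subseteq E\setminus R$, so $G_1(E\setminus R)$ avoids $D_1(L)$ and
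lies in $L\cup D_2(L)$. The greedy basis of the latter set in $M_2$ is $L$. By
(G1), the next discarded pair is not in $L$, so it is in $D_2(L)$. At the end,
$H\subseteq L\cup D_2(L)$.\qed
\end{proof}

Call the least kernel $K_0$. Exchanging the sides gives a greatest kernel $K_*$.
All kernels thus have the same spans and size. By Lemma~\ref{lem:FK}, either all
of them are stable matchings or there is no stable matching.

We walk from $K_0$ to $K_*$ by following two kinds of pointers. For a kernel $K$,
let $X(K)=E\setminus D_2(K)$, so that $K=G_1(X(K))$.
\begin{itemize}
\item For $e\in K$, the set $G_1(X(K)-e)$ consists of $K-e$ and at most one more
pair. If that pair exists, call it $s(e)$. It is the $\succ_1$-best
$f\in X(K)\setminus K$ for which $K-e+f$ is independent in $M_1$.
\item For $f\in X(K)\setminus K$ with $K+f$ dependent in $M_2$, let $t(f)$ be the
$\succ_2$-worst pair of the circuit in $K+f$. Then $t(f)\in K$ and
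$G_2(K+f)=K+f-t(f)$.
\end{itemize}

\begin{definition}
A \emph{rotation exposed in $K$} is a cyclic sequence
$\rho=(e_1,f_1,\dots,e_k,f_k)$ with distinct $e_i\in K$, $f_i=s(e_i)$ and
$e_{i+1}=t(f_i)$, indices taken modulo $k$. \emph{Eliminating} $\rho$ gives
$K/\rho=(K\setminus\{e_1,\dots,e_k\})\cup\{f_1,\dots,f_k\}$.
\end{definition}

The $f_i$ are distinct because the $e_i$ are. We say that the $e_i$ \emph{leave}
and the $f_i$ \emph{enter}. Figure~\ref{fig:alg} gives the algorithm.

\begin{figure}[h]\footnotesize
\hrule
\begin{tabbing}
\hspace{20pt}\=\hspace{15pt}\=\hspace{15pt}\=\kill
0:\> Compute $K_0$ and $K_*$. \textbf{If} $K_0$ violates a bound \textbf{Then} report that no stable matching exists and stop;\\
1:\> $K:=K_0$; start with an empty stack;\\
2:\> \textbf{While} $K\ne K_*$\\
3:\>\> \textbf{If} the stack is empty \textbf{Then} push any pair of $K\setminus K_*$;\\
4:\>\> Let $e$ be the top pair. Compute $f:=s(e)$ and $e':=t(f)$, and store $f$ with $e$;\\
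5:\>\> \textbf{If} $e'$ is not on the stack \textbf{Then} push $e'$;\\
6:\>\> \textbf{Else} pop all pairs down to and including $e'$. With their stored pairs they form a rotation $\rho$.\\
\>\>\> Record $\rho$ and set $K:=K/\rho$;
\end{tabbing}
\hrule
\caption{Finding all rotations.}\label{fig:alg}
\end{figure}

\subsection{Correctness of the Algorithm}\label{sec:correct}

In the next lemmas, $\rho=(e_1,f_1,\dots,e_k,f_k)$ is exposed in $K$. We write
$K'=K/\rho$ and $F=\{f_1,\dots,f_k\}$.

\begin{lemma}\label{lem:elim}
\begin{enumerate}
\item[(i)] $K'$ is a kernel and $K\le K'$.
\item[(ii)] The $M_2$-circuit in $K+f_i$ has $\succ_2$-worst element $e_{i+1}$.
The set $K'+e_i$ contains an $M_1$-circuit, whose $\succ_1$-worst element is
$f_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
By (G1), $G_2(K\cup F)$ contains no $e_i$. It has at least $|K|$ elements, so it
equals $K'$. By (G2) and (G3), $D_2(K')$ contains $D_2(K)$ and every $e_i$.
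Again by (G1), $G_1(X(K)\setminus\{e_1,\dots,e_k\})$ contains $K'$. It has at most
$|K|$ elements, so it equals $K'$. All remaining pairs therefore lie in
$D_1(K')$, and (i) follows.

The first statement of (ii) is the definition of $t$. For the second, let
$Y=X(K)\setminus\{e_h:h\ne i\}$. By (G1), $G_1(Y)$ contains $K\cap Y$ and every
$f_h$ with $h\neq i$. These form the set $K'+e_i-f_i$ of size $|K|$, so they are
all of $G_1(Y)$. By (G2), $G_1(K'+e_i)=K'+e_i-f_i$.\qed
\end{proof}

\begin{lemma}\label{lem:progress}
Let $K\le L$ be kernels and $e\in K\setminus L$. Then $f=s(e)$ and $t(f)$ are
defined, $f\in L\cup D_2(L)$, and $t(f)\in K\setminus L$. Consequently, some
rotation $\rho$ exposed in $K$ satisfies $K/\rho\le L$.
\end{lemma}

\begin{proof}
We have $L\subseteq X(L)\subseteq X(K)-e$ and $|L|=|K|$, so $f=s(e)$ exists. If
$f\notin D_2(L)$, then (G1) gives $f\in G_1(X(L))=L$. Hence
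$K+f\subseteq L\cup D_2(L)$. The latter set has greedy basis $L$ in $M_2$. So
$K+f$ is dependent, and $t(f)\notin L$ by (G1).

Following the pointers from $e$, we stay inside $K\setminus L$ and eventually
close a cycle. All pairs entering in this rotation lie in $L\cup D_2(L)$.\qed
\end{proof}

\begin{lemma}\label{lem:persist}
Suppose that $f=s(e)$ and $e'=t(f)$ with respect to $K$, and that neither $e$ nor
$e'$ occurs in $\rho$. Then $f=s(e)$ and $e'=t(f)$ with respect to $K'$ as well.
\end{lemma}

\begin{proof}
We have $f\notin F$, since otherwise $e'$ would occur in $\rho$. By (G1), the
greedy basis $G_2((K\cup F)+f)$ omits $e'$ and every $e_i$. It has at least $|K|$
elements, so it equals $K'+f-e'$. By (G2), $G_2(K'+f)=K'+f-e'$. Thus
$f\in X(K')$ and $t(f)$ is unchanged. Finally $f\in X(K')-e\subseteq X(K)-e$, so
(G1) gives $f\in G_1(X(K')-e)$.\qed
\end{proof}

\begin{lemma}\label{lem:inv}
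All maximal sequences of eliminations from $K_0$ end at $K_*$ and use the same
set $\R$ of rotations. Every kernel occurs on such a sequence. The algorithm of
Figure~\ref{fig:alg} follows one of them and executes Line~4 at most $2m$ times.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:progress}, a maximal sequence ends at $K_*$, and any given
kernel $L$ can be reached from $K_0$.

Two different rotations exposed in the same kernel are disjoint cycles of the
partial map $e\mapsto t(s(e))$. By Lemma~\ref{lem:persist}, each remains exposed
when the other is eliminated, and the two orders of elimination give the same
kernel. Downward induction on $\le$ now shows that all maximal sequences from a
kernel use the same rotations.

In the algorithm, Lemma~\ref{lem:progress} with $L=K_*$ shows that Line~4 is
well defined and that the stack stays inside $K\setminus K_*$. By
Lemma~\ref{lem:persist}, pointers between pairs that remain on the stack stay
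valid. A pair that leaves is dominated on side $2$ from then on and never
returns. So there are at most $m$ pushes and at most $m$ eliminations.\qed
\end{proof}

\subsection{Structure of the Set of Stable Matchings}\label{sec:structure}

Call a pair \emph{stable} if it belongs to some kernel. For a stable pair $g$,
let $\en(g)$ be the rotation in which it enters, or $\bot$ if $g\in K_0$. Let
$\ex(g)$ be the rotation in which it leaves, or $\top$ if $g\in K_*$.

For $S\subseteq\R$, write $S^+=S\cup\{\bot\}$. A stable pair $g$ is
\emph{$2$-active} if $\en(g)\in S^+$, and \emph{$1$-active} if
$\ex(g)\notin S^+$. Let $K(S)$ be the set of pairs that are active for both
sides. Call $S$ \emph{reachable} if its rotations can be eliminated from $K_0$ in
some order. The result is then $K(S)$, and every kernel arises in this way.

For reachable $S$ and stable $g$, we have
\begin{equation}\label{eq:status}
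g\in D_2(K(S))\iff \ex(g)\in S^+,\qquad g\in D_1(K(S))\iff\en(g)\notin S^+.
\end{equation}
Indeed, a pair that has left belongs to a smaller kernel. By (G3) it is not in
$D_1(K(S))$, so it is in $D_2(K(S))$. The case of a pair that has not yet entered
is symmetric, and a pair of $K(S)$ is in neither set.

In each rotation, call $f_i$ the \emph{$2$-upgrade} of $e_{i+1}$, and call $e_i$
the \emph{$1$-upgrade} of $f_i$. By Lemma~\ref{lem:elim}(ii), the $j$-upgrade of
a pair is better for side $j$. The $j$-upgrades link the stable pairs into
disjoint chains, which we call the \emph{$j$-seats}.

For reachable $S$, the $j$-active pairs of a $j$-seat are its worst few, and the
best of them is the only pair of that seat in $K(S)$. For a prefix $P$ of
$\succ_j$, define
\[
B_j(P)=\{\text{the $\succ_j$-worst pair of }\sigma\cap P:\ \sigma\text{ is a $j$-seat that meets }P\}.
\]
This set mixes pairs from different kernels. The next lemma shows that it serves
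as a common basis for all of them.

\begin{lemma}\label{lem:basis}
For reachable $S$ and a prefix $P$ of $\succ_j$, the $j$-active members of
$B_j(P)$ form a basis of $\spn_j(K(S)\cap P)$. In particular, $B_j(P)$ is
independent.
\end{lemma}

\begin{proof}
A seat contributes an active member of $B_j(P)$ exactly when its pair in $K(S)$
lies in $P$. So there are $|K(S)\cap P|$ active members, and it suffices to show
that they span $K(S)\cap P$.

For $j=2$, use induction along a maximal sequence through $K(S)$. At $K_0$ the
two sets coincide. Consider a step from $K$ to $K/\rho$ and an entering pair
$f_i\in P$. If $e_{i+1}\in P$, then $f_i\in\spn_2(K\cap P)$ by
Lemma~\ref{lem:elim}(ii). Otherwise $f_i$ is a member of $B_2(P)$ that has just
become active. In both cases $f_i$ is spanned.

For $j=1$, run the same induction backwards from $K_*$. Consider a leaving pair
$e_i\in P$. If $f_i\in P$, then $e_i\in\spn_1((K/\rho)\cap P)$ by
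Lemma~\ref{lem:elim}(ii). Otherwise $e_i\in B_1(P)$.

Finally, all stable pairs are $2$-active for $S=\R$ and $1$-active for
$S=\emptyset$. This gives the independence of $B_j(P)$.\qed
\end{proof}

For $g\in E$, let $Z_j(g)$ be the unique minimal subset of $B_j(P_j(g))$ that
spans $g$, if there is one. Put
\[
\Pre(g)=\{\en(b):b\in Z_2(g)\},\qquad \Post(g)=\{\ex(b):b\in Z_1(g)\}.
\]
If $Z_2(g)$ does not exist, put $\Pre(g)=\{\top\}$. If $Z_1(g)$ does not exist,
put $\Post(g)=\{\bot\}$. Lemma~\ref{lem:basis} gives, for reachable $S$,
\begin{equation}\label{eq:dom}
g\in D_2(K(S))\iff\Pre(g)\subseteq S^+,\qquad
g\in D_1(K(S))\iff\Post(g)\cap S^+=\emptyset .
\end{equation}

\begin{theorem}\label{thm:structure}
Consider the following arcs on $\R\cup\{\bot,\top\}$:
\begin{enumerate}
\item[(A1)] from all of $\Post(g)$ to all of $\Pre(g)$, for each pair $g$ that is
not stable;
\item[(A2)] from $\ex(g)$ to $\en(g)$ and to all of $\Pre(g)$, for each stable
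pair $g$;
\item[(A3)] from all of $\Post(g)$ to $\en(g)$, for each stable pair $g$.
\end{enumerate}
The map $S\mapsto K(S)$ is a bijection from the sets $S\subseteq\R$ with $S^+$
closed to the kernels.
\end{theorem}

\begin{proof}
Every kernel is $K(S)$ for a reachable $S$, and then $S^+$ is closed. For (A1),
use (\ref{eq:dom}) and the fact that $g$ is dominated on some side. For (A2) and
(A3), use (\ref{eq:status}) and (\ref{eq:dom}), and the fact that a pair enters
before it leaves.

Conversely, let $S^+$ be closed and put $K=K(S)$. The arcs $\ex(g)\to\en(g)$
ensure that, in each $j$-seat, the $j$-active pairs are the worst few and the
best of them is the only one in $K$. So $|K|=|K_0|$, and $K$ determines $S$. Let
$A_j(P)$ be the set of $j$-active members of $B_j(P)$.

\begin{quote}
\textbf{Claim.} For every prefix $P$ of $\succ_j$, we have
$\spn_j(K\cap P)=\spn_j A_j(P)$.
\end{quote}

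We use induction on $|P|$. Let $b$ be the next pair, so that $P=P_j(b)$. If $b$
is not stable, neither set changes. Otherwise $B_j(P+b)$ arises from $B_j(P)$ by
adding $b$ and removing its $j$-upgrade $b^+$, if it has one. There are three
cases.
\begin{itemize}
\item $b$ is not $j$-active. Then neither is $b^+$, and neither set changes.
\item $b\in K$. Then $b^+$ is missing or inactive, and both sets gain $b$.
\item $b$ is $j$-active but not in $K$. Then $b^+$ exists and is active, and
$K\cap P$ does not change. If $j=2$, then $\ex(b)\in S$, and (A2) gives
$\Pre(b)\subseteq S^+$. If $j=1$, then $\en(b)\notin S^+$, and (A3) gives
$\Post(b)\cap S^+=\emptyset$. Either way, $Z_j(b)$ exists and lies in $A_j(P)$.
Since $B_j(P+b)=B_j(P)-b^++b$ is independent, $b^+\in Z_j(b)$. Exchanging $b^+$
for $b$ therefore preserves the span of $A_j(P)$.
\end{itemize}
This proves the claim.

Now $A_2(E)=K_0$ and $A_1(E)=K_*$, because the worst pair of a seat is always
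active. So $K$ has rank $|K|$ in both matroids and is independent. The claim with
$P=P_j(g)$ shows that (\ref{eq:dom}) holds for $S$.

It remains to check that each $g\notin K$ is dominated. If $g$ is not stable,
this follows from (A1) and (\ref{eq:dom}). If $g$ is stable and $\ex(g)\in S^+$,
then $g\in D_2(K)$ by (A2). Otherwise $\en(g)\notin S^+$, and $g\in D_1(K)$ by
(A3).\qed
\end{proof}

\section{A Near-Linear Implementation}\label{sec:impl}

We now use laminarity. For a base $B$ of side $j$ and a leaf $f\notin B$, let
$Z(B,f)=\{e\in B:B-e+f\text{ is a base}\}$. This is the fundamental circuit of
$f$, without $f$ itself.

The circuits are too large to be listed, so we store them in a growing acyclic
digraph, the \emph{name graph}, which has a sink for each leaf of $T_j$. A vertex
\emph{names} the set of leaves reachable from it. To name a union of two named
sets, we create one vertex with two arcs. No arc is ever added out of an old
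vertex, so names keep their meaning.

\begin{lemma}\label{lem:ds}
After $O(m\log m)$ pre-processing time, we can maintain a set $B$ of leaves of
$T_j$ and a set of \emph{live} leaves, with $O(\log m)$ time per change of one
leaf. Whenever $B$ is a base, each of the following queries takes $O(\log m)$
time:
\begin{enumerate}
\item[(a)] given $f\notin B$, return the worst element of $Z(B,f)$, or report
that this set is empty;
\item[(b)] given $f\notin B$, return a name for $Z(B,f)$;
\item[(c)] given $e\in B$, return the best live $f\notin B$ with $e\in Z(B,f)$.
\end{enumerate}
The size of the name graph is at most proportional to the total time spent.
\end{lemma}

\begin{proof}
We use a fixed top tree of $T_j$~\cite{AHLT}. This is a binary hierarchy of
height $O(\log m)$ whose nodes, called \emph{clusters}, are connected sets of
edges. The smallest clusters are the single edges, and the largest is $T_j$.
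Every other cluster is the union of two clusters that share one vertex. A cluster
has at most two \emph{boundary} vertices, meaning vertices that touch an outside
edge or are the root. The hierarchy can be built within the stated time.

One boundary vertex of a cluster is its highest vertex. If there is a second,
call the path between the two the \emph{spine}, and let $z$ be the number of
leaves of $B$ that lie below the second vertex and outside the cluster. Loads off
the spine are determined inside the cluster. The load of a spine edge is $z$ plus
a number determined inside the cluster.

The values of $z$ for which all spine edges respect their bounds thus form an
interval $[l,u]$. If $l<z<u$, every spine edge is open in both directions. So the
open paths within the cluster depend only on which of the three cases $z=l$,
$z=u$ or $l<z<u$ holds. A cluster without a spine has just one case.

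Each cluster stores $l$, $u$, and the number of leaves of $B$ it contains. For
each case and each boundary vertex $v$, it also stores:
\begin{itemize}
\item whether the path from $v$ to the other boundary vertex is open;
\item the worst element of, and a name for, the set of its leaves in $B$ to which
the path from $v$ is open;
\item the best of its live leaves outside $B$ from which the path to $v$ is open.
\end{itemize}

These data can be computed from those of the two children in constant time. For a
child with a spine, there are two possibilities. Its spine may be part of the
parent's spine, and then its value of $z$ is the parent's value plus a known
constant. Otherwise its value of $z$ is the number of leaves of $B$ in its
sibling. Hence the children give the parent's interval, and the parent's case
determines the children's cases. Each stored set is a union of at most two sets
stored at the children.

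Changing a leaf affects the $O(\log m)$ clusters that contain it, and we
recompute these from the bottom up. Between the steps of an exchange, $B$ may
fail to be a base. A value of $z$ outside $[l,u]$ is then treated as any fixed
one of the three cases. This does no harm, since the data of a cluster depend
only on the current status of its own leaves.

By (\ref{eq:open}), each query asks for the leaves joined to a given leaf by open
paths. First descend the hierarchy to that leaf, computing $z$ for the clusters
on the way and for their siblings. Then climb back, keeping the answer within the
current cluster and the boundary vertices reached. If the vertex shared with the
sibling has been reached, merge in the sibling's entry for that vertex. Each
level takes constant time.\qed
\end{proof}

\noindent\emph{Proof of Theorem~\ref{thm:main}.}
The algorithm has three phases. Each makes $O(m)$ calls to Lemma~\ref{lem:ds}.

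\smallskip\noindent\emph{The extreme kernels.}
We maintain the greedy basis of a set $X\cup\Delta_j$, starting from $\Delta_j$.
The dummies rank last, so the pairs in this basis form $G_j(X)$. To insert $f$
into $X$, use query (a), and exchange $f$ for the returned element if $f$ is
better. To delete a basis element $e$ from $X$, mark it dead and replace it by
the answer to query (c). A replacement exists because $\Delta_j$ is a base. So
the procedure of Lemma~\ref{lem:DA} finds $K_0$ with $O(m)$ calls, and likewise
$K_*$. We check the bounds for $K_0$ directly.

\smallskip\noindent\emph{The rotations.}
On each side we store the current kernel $K$ together with a set of dummies that
completes it to a base. The dummies need not change, since all kernels have the
same span. A query (a) on side $2$ tells whether $f\in D_2(K)$, and it gives
$t(f)$ when that pair is defined.

On side $1$ all leaves start live. To find $s(e)$, ask query (c). If the answer
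$f$ is in $D_2(K)$, mark it dead and ask again. Dead pairs stay in $D_2(K)$,
because this set only grows. So $s(e)$ is live, and every answer is a pair at
least as good as $s(e)$. The first answer $f$ outside $D_2(K)$ lies in
$\spn_1 K$, so its circuit lies in $K+f$ and contains $e$. Hence $f=s(e)$.

Each pair is marked dead at most once, and enters and leaves at most once. By
Lemma~\ref{lem:inv}, this phase makes $O(m)$ calls. It gives $\R$, the stable
pairs, the maps $\en$ and $\ex$, and all upgrades.

\smallskip\noindent\emph{The sweep.}
Put $K^1=K_0$ and $K^2=K_*$, so that $K^j$ consists of the best pair of each
$j$-seat. Fix dummies $\Delta'$ that complete $K^j$ to a base. Let the prefix $P$
grow from $\emptyset$ to $E$, and maintain
\[
B=B_j(P)\cup(K^j\setminus P)\cup\Delta'.
\]
By Lemma~\ref{lem:basis}, $B_j(P)$ is a basis of $\spn_j(K^j\cap P)$, so $B$ is a
base. When a pair with a $j$-upgrade joins $P$, it replaces that upgrade in $B$.
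In all other steps $B$ is unchanged.

Just before $g$ joins, $P=P_j(g)$. The set $Z_j(g)$ exists exactly when
$g\notin B$ and $Z(B,g)\subseteq P$, and then $Z_j(g)=Z(B,g)$. Query (a) decides
this, and query (b) gives a name.

\smallskip\noindent\emph{The digraph.}
Call the vertices in $\R\cup\{\bot,\top\}$ \emph{terminals}. Take the name graph
of the sweep on side $2$, and identify each stable pair $b$ with $\en(b)$. Take
the name graph of the sweep on side $1$, reverse its arcs, and identify each
stable pair $b$ with $\ex(b)$. Discard the other leaves, which occur in no
$Z_j(g)$.

Let $p(g)$ be the name of $Z_2(g)$, or $\top$ if that set does not exist. Let
$p'(g)$ be the name of $Z_1(g)$, or $\bot$ if that set does not exist. For each
pair $g$ that is not stable, add the arc $p'(g)\to p(g)$. For each stable $g$,
add the arcs $\ex(g)\to\en(g)$, $\ex(g)\to p(g)$ and $p'(g)\to\en(g)$. This is
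$\GG$.

A path between terminals with no terminal in its interior uses exactly one of the
added arcs. Such paths therefore realize exactly the arcs (A1)--(A3). So $S^+$ is
closed in Theorem~\ref{thm:structure} if and only if it is the set of terminals
of some closed set of $\GG$. Lemma~\ref{lem:FK} and Theorem~\ref{thm:structure}
complete the proof.\qed

\section{Polyhedral Approach}\label{sec:poly}

Assume that a stable matching exists. Introduce a variable $z_v$ for each vertex
of $\GG$, and consider the system
\begin{align}
z_\bot=1,\quad z_\top=0,\quad 0\le z_v\le1 &\qquad\text{for every vertex }v,\label{lp1}\\
z_u\le z_v &\qquad\text{for every arc }u\to v,\label{lp2}\\
x_g=z_{\en(g)}-z_{\ex(g)} &\qquad\text{for }g\in E^*,\label{lp3}\\
x_g=0&\qquad\text{for }g\notin E^*.\label{lp4}
\end{align}

\begin{theorem}
The system (\ref{lp1})--(\ref{lp4}) has size $O(m\log m)$. Its projection to the
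$x$-variables is the convex hull of the stable matchings.
\end{theorem}

\begin{proof}
Each constraint in (\ref{lp1}) and (\ref{lp2}) bounds one variable or a
difference of two, so these constraints are totally unimodular. Their vertices
are the indicator vectors of the closed sets that contain $\bot$ and not $\top$.
Since $\ex(g)\to\en(g)$ is an arc, (\ref{lp3}) and (\ref{lp4}) send these vectors
to the stable matchings of Theorem~\ref{thm:main}.\qed
\end{proof}

\subsection{Optimal Stable Matching}

\begin{theorem}
For any costs on the pairs, a minimum-cost stable matching can be found by one
minimum cut computation in a network with $O(m\log m)$ arcs. For polynomially
bounded integer costs, this takes deterministic time $m^{1+o(1)}$. The same holds
if some pairs are forced and some are forbidden.
\end{theorem}

\begin{proof}
By (\ref{lp3}), the cost is a linear function of $z$. So we need a closed set of
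minimum weight, which is a minimum cut problem on $\GG$ with a source and a sink
added~\cite{Pic}. A network with $k$ arcs and polynomially bounded integer
capacities can be solved deterministically in $k^{1+o(1)}$ time~\cite{vdB}.

To force $g\in E^*$, add the arcs $\bot\to\en(g)$ and $\ex(g)\to\top$. To forbid
it, add $\en(g)\to\ex(g)$. The requirements can be met exactly when all forced
pairs are in $E^*$ and $\top$ is not reachable from $\bot$.\qed
\end{proof}

\subsection{Median-Choice Stable Matching}

Teo and Sethuraman~\cite{TS} proved a median theorem for stable marriage. Huang
extended it to the applicants' side of \textbf{LCSM}, and showed that institutes
need not get their lexicographic medians. Seats restore the symmetry.

\begin{corollary}
Given $2k-1$ stable matchings, there is a stable matching in which every seat of
either side holds the median of the $2k-1$ pairs it holds in them.
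\end{corollary}

\begin{proof}
Write the matchings as $K(S_1),\dots,K(S_{2k-1})$. Let $S$ be the set of
rotations lying in at least $k$ of the $S_i$. Then $S^+$ is closed. A pair is
$j$-active for $S$ exactly when it is $j$-active for at least $k$ of the $S_i$.
So the best active pair of each seat is its median.\qed
\end{proof}

\subsection{Super-Stable Matching with Ties}

Now let the two orders have ties. Side $j$ \emph{weakly wants} $g$ if the
condition of Definition~\ref{def:stable} holds with $\succeq_j$ in place of
$\succ_j$. A matching is \emph{super-stable} if no pair outside it is weakly
wanted by both sides.

\begin{theorem}
In $O(m\log m)$ time we can either report that no super-stable matching exists,
or build a digraph that describes all of them as in Theorem~\ref{thm:main}, with
$E^*$ now a superset of the pairs they use.
\end{theorem}

\begin{proof}
Break the ties arbitrarily and apply Theorem~\ref{thm:main}. Every super-stable
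matching is stable in the resulting instance. Let $P^\circ_j(g)$ be the set of
pairs strictly better than $g$ before the ties were broken. It is a prefix of the
new order. As in Lemma~\ref{lem:FK}, a stable matching $K$ is super-stable if and
only if each $g\notin K$ lies in $\spn_j(K\cap P^\circ_j(g))$ for some $j$.

Define $\Pre^\circ$ and $\Post^\circ$ using $P^\circ_j(g)$ instead of $P_j(g)$.
Lemma~\ref{lem:basis} holds for every prefix, so the analogue of (\ref{eq:dom})
holds. By (\ref{eq:status}), a stable pair that has left can be dominated only on
side $2$, and one that has not entered only on side $1$. Hence $K(S)$ is
super-stable exactly when $S^+$ is also closed under (A1)--(A3) for $\Pre^\circ$
and $\Post^\circ$.

To add these arcs, sweep once more, and query all pairs of a tie before any of
them joins $P$. A super-stable matching exists if and only if $\top$ is still
unreachable from $\bot$.\qed
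\end{proof}

\subsection{Non-Bipartite Classified Stable Matching}

Let the acceptable pairs be the edges of an arbitrary graph. Each vertex has a
strict order and a laminar family with bounds on its incident edges. A feasible
edge set is stable if no other edge is wanted by both of its ends. As is usual
for the roommates problem~\cite{GI}, we reduce this to 2-SAT.

\begin{theorem}
In $O(m\log m)$ time we can find a stable matching of a non-bipartite instance or
report that none exists.
\end{theorem}

\begin{proof}
Replace each edge by its two orientations $g$ and $\bar g$. Side $1$ groups the
oriented edges by their tails and side $2$ by their heads, each using the classes
and orders of these vertices. The stable matchings of the graph correspond to the
stable matchings $K$ of this \textbf{LCSM} instance with $K=\bar K$. Reversal
exchanges the two sides, so it maps kernels to kernels and stable pairs to stable
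pairs.

We claim that $K=K(S)$ satisfies $K=\bar K$ if and only if
\begin{equation}\label{eq:sym}
\en(g)\notin S^+\iff\ex(\bar g)\in S^+\qquad\text{for every stable pair }g.
\end{equation}
If $K=\bar K$, then $g\in D_1(K)$ exactly when $\bar g\in D_2(K)$. By
(\ref{eq:status}), this is (\ref{eq:sym}). Conversely, (\ref{eq:sym}) for $g$ and
for $\bar g$ shows that $g\in K$ exactly when $\bar g\in K$.

Give each vertex of $\GG$ a Boolean variable, with $\bot$ true and $\top$ false.
Each arc is an implication, and each condition (\ref{eq:sym}) is a pair of
$2$-clauses. The formula has size $O(m\log m)$, and 2-SAT is solvable in linear
time~\cite{APT}.\qed
\end{proof}

\section{Conclusion and Future Work}

All stable matchings under laminar upper and lower bounds can be described in
$O(m\log m)$ time and space. Optimizing over them is one minimum cut problem of
that size. The description by seats and circuits holds for all matroids, and
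laminarity is needed only to compress it.

Several questions remain. We do not know whether the logarithmic factor is
necessary. Appendix~\ref{app} shows that binary matroids allow no comparable
compression, and it would be interesting to know which matroids do. Finally, our
analysis uses the fact that each pair is taken at most once. We do not know
whether a near-linear bound holds when pairs have multiplicities given in binary.

\appendix
\section{An Example with a Quadratic Rotation Poset}\label{app}

For $1\le h\le N$, take applicants $a_h,b_h,c_h,d_h$ and institutes
$J_h,U_h,V_h$ of capacity one. One more institute $I$ has capacity $N$ and the
classes $\{a_h,b_h\}$, each with upper bound one. The lists are as follows, so
$m=9N$.
\[
\begin{array}{llll}
a_h:& I\ J_h & \qquad I:& b_1\cdots b_N\ c_1\cdots c_N\ a_1\cdots a_N\\
b_h:& J_h\ I & \qquad J_h:& a_h\ b_h\\
c_h:& U_h\ I\ V_h & \qquad U_h:& d_h\ c_h\\
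d_h:& V_h\ U_h & \qquad V_h:& c_h\ d_h
\end{array}
\]
In $K_0$ every applicant has his first choice. For each $h$, it exposes a
rotation $\sigma_h$ that moves $a_h$ to $J_h$ and $b_h$ to $I$. Once all of these
are eliminated, each $h$ gives an exposed rotation $\rho_h$ that moves $c_h$ to
$V_h$ and $d_h$ to $U_h$. Eliminating these too gives every institute its best
outcome, so there are no other rotations.

If $c_h$ is at $V_h$ while some $a_i$ is at $I$, then $c_h$ and $I$ block. So
every $\sigma_i$ precedes every $\rho_h$, and the poset has $N^2=m^2/81$ covering
pairs.

Now replace the bounds of $I$ by a binary matroid. Represent $a_i$ and $b_i$ by
the $i$th unit vector of $\mathbb{F}_2^N$, and $c_h$ by any non-zero vector. The
rotations are the same, but $\rho_h$ now requires exactly the $\sigma_i$ with $i$
in the support of that vector. This gives $(2^N-1)^N$ different families of
kernels on the same $m$ pairs. A description as in Theorem~\ref{thm:main} of size
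$k\ge m$ takes $O(k\log k)$ bits. So some of these families need
$k=\Omega(m^2/\log m)$.

\end{document}
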